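\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Co}{\mathcal{C}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\phr}{\varphi}
\newcommand{\ul}{\underline}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\pconv}{\operatorname{pconv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ME}[1]{\textup{(ME$_{#1}$)}}
\newcommand{\TT}[1]{\textup{(T$_{#1}$)}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Phirotopes and phased circuits via tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

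\begin{abstract}
Anderson and Delucchi stated that phirotopes, up to a scalar, correspond
bijectively to sets of phased circuits satisfying modular elimination. As
printed, this statement is false. Baker and Bowler proved the two correct
versions, one for weak and one for strong complex matroids.

We give a single short proof of both versions, valid over every tract. The
Grassmann--Pl\"ucker relations and the elimination axioms turn out to be the same
orthogonality condition on tableaux. The proof needs no homotopy theorem and uses
only textbook facts about ordinary matroids. We also give a counterexample to the
original statement that can be checked by hand.
\end{abstract}

\maketitle

\section*{Introduction}

A complex matroid keeps the phases of the numbers attached to a linear subspace
of $\mathbb C^E$ and forgets their absolute values. A complex matrix of full row
rank, with columns indexed by $E$, offers two natural lists of such numbers:
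\begin{enumerate}
\item its maximal minors, whose phases form a \emph{phirotope} in the sense of
Below, Krummeck and Richter-Gebert \cite{BKR};
\item the nonzero vectors of minimal support in its kernel, whose phases are the
\emph{phased circuits}.
\end{enumerate}
The minors obey the Grassmann--Pl\"ucker relations, and the circuits obey an
elimination law for modular pairs. The main theorem of Anderson and Delucchi
\cite[Theorem A]{AD} asserts that these two properties, taken as axioms, define
the same objects.

That assertion is false, so no proof of its literal form is possible. Baker and
Bowler found a gap in the argument, and Wei{\ss}auer found a counterexample
\cite{BB16,BB}. Elimination for modular pairs captures only the three-term
relations. There are two repairs, both established in \cite{BB} for coefficients
in any tract.
\begin{itemize}
\item One can keep the circuit axioms and require only the three-term relations.
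This gives \emph{weak} complex matroids.
\item One can keep the phirotope axioms and require elimination for modular
families of all sizes. This gives \emph{strong} complex matroids.
\end{itemize}
In this paper we prove both corrected theorems in full.

The proof in \cite{BB} follows the plan of \cite{AD}. It first derives an
elimination property for pairs that need not be modular, and then constructs
phased cocircuits and proves them orthogonal to the circuits. The phirotope is
obtained by multiplying ratios along paths in the basis graph. Independence of
the path comes from Maurer's homotopy theorem \cite{Mau}, together with a check
of cycles of length three and four. Ding and Kim \cite{DK} have recently given a
polyhedral proof of Maurer's theorem, which shortens that ingredient and leaves
the others in place.

\vskip 12pt

Our proof starts from a third list of numbers, the reduced row echelon forms, or
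\emph{tableaux}, of the matrix. There is one tableau for each basis. Its rows lie
in the row space and its columns determine vectors in the kernel, so the rows of
any tableau are orthogonal to the columns of any other. We show that the
Grassmann--Pl\"ucker relations with at most $k$ terms, and elimination for
modular families of at most $k-1$ circuits, both say exactly that this
orthogonality holds for bases at distance at most $k-2$. After this translation
two things remain to be proved. Rows, or columns, with equal support are
proportional (Lemma~\ref{lem:prop}), and the tableaux come from a determinant
(Proposition~\ref{prop:det}). Each takes a few paragraphs at most. We need no
homotopy theorem, no non-modular elimination, no minors of complex matroids and
no dual phirotope. The weak and strong theorems are the cases $k=3$ and
$k=\infty$ of one argument.

Several ingredients have precedents. Baker and Bowler \cite[Theorem 3.12]{BB}
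characterize strong elimination by expansions in fundamental circuits.
Anderson's vector axioms \cite{A} are built on reduced row echelon forms, and she
observes that such expansions are orthogonality relations.
Proposition~\ref{prop:elim} is a graded form of these facts. The entries of our
tableaux are essentially Pendavingh's quasi-Pl\"ucker coordinates \cite{Pen}. He
relates them to weak circuits and dual pairs over skew hyperfields, where no
determinant is available, and Lemma~\ref{lem:prop} is close to his passage from
coordinates to signatures. The idea of building a determinant one element at a
time is not ours either: we recall it from Las Vergnas's theorem on basis
orientations of oriented matroids, in the first of the two proofs of
\cite[Proposition 3.5.2]{BLSWZ}. The first claim of Lemma~\ref{lem:matroid} is
due to Delucchi \cite{Del}. None of these results is assumed below. What we
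contribute is the reduction of the whole theorem to one self-dual condition on
tableaux, the short proofs that this allows, and Example~\ref{ex:fourier}.

\section{Weak and strong complex matroids}\label{sec:main}

Here we fix the axioms, state the theorems, and show how they follow from
Sections~\ref{sec:tab}--\ref{sec:circ}. The facts (M1)--(M4) about ordinary
matroids are listed in the Appendix.

\subsection{Phases and null sums}

Let $E$ be a finite set and let $F=S^1\cup\{0\}$. The support of $X\in F^E$ is
written $\ul X$. A \emph{multiple} of $X$ is a vector $\alpha X$ with
$\alpha\in S^1$. Tuples in $E$ have distinct entries unless they are arbitrary
arguments of a function, and in set operations a tuple stands for its set of
entries. We write $e$ for $\{e\}$.

\begin{defn}
A formal sum $a_1+\dots+a_n$ of elements of $F$ is \emph{null} if
$\sum\lambda_ia_i=0$ in $\mathbb C$ for some positive reals $\lambda_i$. For
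$X,Y\in F^E$, let $X\cdot Y$ be the formal sum $\sum_e X(e)Y(e)$, and write
$X\perp Y$ if it is null.
\end{defn}

We use two evident properties.
\begin{itemize}
\item[(N1)] The empty sum is null. Being null is unaffected by reordering the
terms, by inserting or deleting zeros, and by multiplying all terms by an element
of $S^1$.
\item[(N2)] For $a,b\in F$, the sum $a+b$ is null if and only if $b=-a$. In
particular, a sum with exactly one nonzero term is not null.
\end{itemize}
In \cite{AD} the axioms are phrased through $\pconv(P)$, the set of phases of
positive linear combinations of $P$. A nonempty sum is null exactly when $0$ lies
in $\pconv$ of its terms, and $z\in\pconv\{x,y\}$ exactly when $x+y-z$ is null.

\subsection{The axioms}

Throughout, $k\in\{3,4,\dots\}\cup\{\infty\}$.

\begin{defn}[Phirotopes]
Let $d\ge0$ and let $\phr:E^d\to F$ be alternating. For a tuple
$I=(x_0,\dots,x_d)$ and a $(d-1)$-tuple $J$, define $X_I,Y_J\in F^E$ by
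\[
X_I(x_i)=(-1)^i\phr(x_0,\dots,\widehat{x_i},\dots,x_d),\qquad
X_I(e)=0\ \ (e\notin I),\qquad Y_J(e)=\phr(e,J).
\]
Reordering $I$ or $J$ changes these vectors by at most a sign.

We call $\phr$ a \emph{phirotope} if it is nonzero and $X_I\perp Y_J$ for all
$I,J$. We call $\phr$ a \emph{$k$-phirotope} if its support is the set of bases
of a matroid $M_\phr$, and $X_I\perp Y_J$ whenever $|I\setminus J|\le k$. Two such
functions are \emph{equivalent} if they differ by a factor in $S^1$.
\end{defn}

\begin{remark}
Phirotopes are the same as $\infty$-phirotopes. Indeed, let $\phr$ be a
phirotope, let $B,B'$ lie in its support, and let $b\in B\setminus B'$. The sum
$X_{(b,B')}\cdot Y_{B\setminus b}$ has a nonzero term at $b$. By (N2) it has
another at some $e\in B'$, and then $e\notin B$ and $(B\setminus b)\cup e$ lies in
the support. This is the basis exchange axiom.

The relations with $|I\setminus J|=2$ hold for every alternating function. So the
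$3$-phirotopes are the weak Grassmann--Pl\"ucker functions of \cite{BB}.
\end{remark}

\begin{defn}[Phased circuits]
We consider sets $\Co\subseteq F^E$ such that
\begin{itemize}
\item[(C0)] $0\notin\Co$, and $\Co$ is closed under taking multiples;
\item[(C1)] if $X,Y\in\Co$ and $\ul X\subseteq\ul Y$, then $X$ is a multiple of
$Y$.
\end{itemize}
If in addition the supports are the circuits of a matroid $M$, then $\Co$ is a
\emph{circuit signature} of $M$.

The \emph{height} of a union $U$ of supports is the greatest length of a chain of
unions of supports from $\emptyset$ to $U$. Elements $X_0,\dots,X_m$ of $\Co$ with
distinct supports form a \emph{modular family} if $\bigcup_i\ul{X_i}$ has height
$m+1$. For $m=1$ we speak of a \emph{modular pair}. The elimination axiom of
\cite{AD} is the following.
\begin{itemize}
\item[(ME)] Let $X,Y$ be a modular pair, and suppose $X(e)=-Y(e)\ne0$ and
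$X(f)\neq-Y(f)$. Then some $Z\in\Co$ satisfies
$f\in\ul Z\subseteq(\ul X\cup\ul Y)\setminus e$, with
$Z(g)\in\pconv\{X(g),Y(g)\}$ for $g\in\ul X\cap\ul Y$ and
$Z(g)\in\{0,X(g),Y(g)\}$ for all other $g$.
\end{itemize}
Its graded version is as follows.
\begin{itemize}
\item[\ME{k}] Let $X_0,\dots,X_m$ be a modular family with $1\le m\le k-2$, and
let $e_0,\dots,e_m\in E$ satisfy
\begin{equation}\label{eq:position}
e_i\in\ul{X_j}\iff j\in\{0,i\},\qquad\text{and}\qquad
X_i(e_i)=-X_0(e_i)\ \text{ for } i\ge1 .
\end{equation}
Then some $Z\in\Co$ vanishes at $e_1,\dots,e_m$ and makes
$X_0(g)+\dots+X_m(g)-Z(g)$ null for every $g\in E$.
\end{itemize}
\end{defn}

The axioms \ME{3} and \ME{\infty} are the weak and the strong modular elimination
of \cite{BB}. In \cite{AD} the supports are required to be nonempty and
incomparable through the definition of a modular pair. We have put this
requirement into (C0) and (C1).

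\subsection{The cryptomorphisms}

\begin{thmA}\label{thm:A}
For each $k$, the assignment
\[
\phr\ \longmapsto\ \Co_\phr:=\{\alpha X_I\mid \alpha\in S^1,\ X_I\ne0\}
\]
induces a bijection from the equivalence classes of $k$-phirotopes on $E$ to the
sets $\Co\subseteq F^E$ satisfying \textup{(C0)}, \textup{(C1)} and \ME{k}. The
supports of the elements of $\Co_\phr$ are the circuits of $M_\phr$. If
$X\in\Co_\phr$, $x_0\in\ul X$, and $(x_1,\dots,x_d)$ is a basis containing
$\ul X\setminus x_0$, then
\[
\frac{X(x_i)}{X(x_0)}=(-1)^i\,
\frac{\phr(x_0,\dots,\widehat{x_i},\dots,x_d)}{\phr(x_1,\dots,x_d)}
\qquad(0\le i\le d).
\]
For $k=3$, the axiom \ME{3} may be replaced by \textup{(ME)}.
\end{thmA}

\begin{proof}
Lemma~\ref{lem:matroid} gives the last sentence. It also shows that a set
satisfying (C0), (C1) and \ME{k} is a circuit signature of a matroid. So we may
fix a matroid $M$ on $E$ and compare three sets:
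\begin{itemize}
\item[(a)] the equivalence classes of $k$-phirotopes with $M_\phr=M$;
\item[(b)] the systems of tableaux on $M$ satisfying \TT{k}
(Definition~\ref{def:tab});
\item[(c)] the circuit signatures of $M$ satisfying \ME{k}.
\end{itemize}
By Propositions~\ref{prop:GP} and~\ref{prop:det}, the map $\phr\mapsto T^\phr$ is
a bijection from (a) to (b). By Corollary~\ref{cor:sig} and
Proposition~\ref{prop:elim}, taking all multiples of columns is a bijection from
(b) to (c). By \eqref{eq:dict}, the composite is $\phr\mapsto\Co_\phr$. Finally,
in the displayed formula $X$ has the same support as $X_{(x_0,\dots,x_d)}$, and so
is a multiple of it.
\end{proof}

\begin{remark}
Theorem A of \cite{AD} pairs the phirotopes, which belong to $k=\infty$, with the
axiom (ME), which belongs to $k=3$. Theorem~\ref{thm:A} shows that this map is
well defined and injective. It is also surjective in rank or corank at most $2$,
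because $|I\setminus J|\le\min(d,|E|-d)+1$. Example~\ref{ex:fourier} shows that
it is not surjective in rank $3$ on six elements.
\end{remark}

The description by dual pairs is not needed for Theorem~\ref{thm:A}, but it
follows with little extra work.

\begin{thmA}\label{thm:B}
A circuit signature $\Co$ of $M$ satisfies \ME{k} if and only if there is a
circuit signature $\Do$ of $M^*$ such that $X\perp Y$ for all $X\in\Co$ and
$Y\in\Do$ with $|\ul X\cap\ul Y|\le k$. In that case $\Do$ is unique.
\end{thmA}

\begin{proof}
Combine Propositions~\ref{prop:elim} and~\ref{prop:pairs}.
\end{proof}

\begin{remark}
The product in \cite{AD} is Hermitian, so the phased cocircuits there are the
conjugates of the elements of our $\Do$.

Apart from the comparison of (ME) with \ME{3}, our proofs use only (N1), (N2) and
the fact that $S^1$ is an abelian group containing an element $-1$ with square
$1$. These properties hold in every tract in the sense of \cite{BB}. Thus
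Theorems~\ref{thm:A} and~\ref{thm:B} hold over every tract, with the same proofs.
\end{remark}

\section{Tableaux}\label{sec:tab}

Let $M$ be a matroid of rank $d$ on $E$.

\begin{defn}\label{def:tab}
A \emph{system of tableaux} $T$ on $M$ assigns an element $T_B(b,e)\in F$ to each
basis $B$, each $b\in B$ and each $e\in E\setminus B$, in such a way that
$T_B(b,e)\neq0$ exactly when $(B\setminus b)\cup e$ is a basis. Its \emph{rows}
$R_{B,b}$ and \emph{columns} $C_{B,e}$ are the vectors
\[
R_{B,b}(g)=\begin{cases}1&g=b,\\ T_B(b,g)&g\notin B,\\ 0&\text{otherwise,}\end{cases}
\qquad
C_{B,e}(g)=\begin{cases}1&g=e,\\ -T_B(g,e)&g\in B,\\ 0&\text{otherwise.}\end{cases}
\]
We shall study the condition
\begin{itemize}
\item[\TT{k}] $C_{B',e}\perp R_{B,b}$ whenever $|B'\setminus B|\le k-2$.
\end{itemize}
\end{defn}

By (M2), the support of $C_{B,e}$ is the unique circuit in $B\cup e$, and the
support of $R_{B,b}$ is the cocircuit $E\setminus\cl(B\setminus b)$. Every circuit
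and every cocircuit occurs in this way.

\begin{lemma}\label{lem:prop}
If $T$ satisfies \TT{3}, then any two rows with the same support are multiples of
each other, and so are any two columns with the same support.
\end{lemma}

\begin{proof}
The rows with support $D$ are the $R_{B,b}$ with $B\cap D=\{b\}$. For these,
$B\setminus b$ is a basis of the hyperplane $E\setminus D$, and $b$ may be any
element of $D$. By (M1) applied to the hyperplane, any two such bases $B$ are
joined by single exchanges through bases of the same kind. So it suffices to
compare two rows $R_{B,b}$ and $R_{B',b'}$ with support $D$ and
$|B'\setminus B|\le1$. For $e\in D\setminus b'$, the null sum
$C_{B',e}\cdot R_{B,b}$ has nonzero terms only at $e$ and $b'$. By (N2),
\[
R_{B,b}(e)=R_{B,b}(b')\,T_{B'}(b',e)=R_{B,b}(b')\,R_{B',b'}(e).
\]
Hence $R_{B,b}$ is a multiple of $R_{B',b'}$.

The formula $T^*_{E\setminus B}(e,b):=-T_B(b,e)$ defines a system of tableaux on
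$M^*$ whose rows are the columns of $T$ and whose columns are the rows of $T$. It
satisfies \TT{3} too, which gives the claim about columns.
\end{proof}

A circuit signature $\Co$ of $M$ defines a system of tableaux $T^\Co$: take for
$C_{B,e}$ the unique element of $\Co$ that is supported in $B\cup e$ and has
value $1$ at $e$. Then $\Co$ is the set of multiples of the columns of $T^\Co$.
Lemma~\ref{lem:prop} gives a converse.

\begin{cor}\label{cor:sig}
If $T$ satisfies \TT{3}, then the multiples of its columns form a circuit
signature $\Co$ of $M$, and $T^\Co=T$. \qed
\end{cor}

\section{Cryptomorphism between phirotopes and tableaux}\label{sec:phir}

\subsection{Tableaux from phirotopes}

Let $\phr:E^d\to F$ be alternating, with support the set of bases of $M$. We
define a system of tableaux $T^\phr$ by Cramer's rule: for an ordered basis
$B=(b,A)$ and $e\notin B$, put
\[
T^\phr_B(b,e):=\frac{\phr(e,A)}{\phr(b,A)} .
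\]
This depends only on the class of $\phr$, and not on the order of $A$. The rows
and columns of $T^\phr$ satisfy
\begin{equation}\label{eq:dict}
Y_A=\phr(b,A)\,R_{B,b},\qquad X_{(e,B)}=\phr(B)\,C_{B,e}.
\end{equation}
The first identity is the definition. For the second, let $B=(b_1,\dots,b_d)$ and
let $A_i$ be $B$ with $b_i$ omitted. Then $X_{(e,B)}(b_i)=(-1)^i\phr(e,A_i)$ and
$X_{(e,B)}(e)=\phr(B)=(-1)^{i-1}\phr(b_i,A_i)$. So, up to multiples, the nonzero
$Y_J$ are the rows of $T^\phr$ and the nonzero $X_I$ are its columns.

\begin{prop}\label{prop:GP}
The function $\phr$ is a $k$-phirotope if and only if $T^\phr$ satisfies \TT{k}.
\end{prop}

\begin{proof}
For $I=B'\cup e$ and $J=B\setminus b$ we have
$|I\setminus J|\le|B'\setminus B|+2$. By \eqref{eq:dict}, a $k$-phirotope
therefore satisfies \TT{k}.

Conversely, assume \TT{k} and let $|I\setminus J|\le k$. We may suppose that
$X_I\cdot Y_J$ has a nonzero term. Then the circuit $\ul{X_I}$ meets the
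cocircuit $\ul{Y_J}$, and by (M3) they share two distinct elements $e$ and $b$.
Both lie in $I\setminus J$. The sets $B'=I\setminus e$ and $B=J\cup b$ are bases,
and $|B'\setminus B|=|I\setminus J|-2$. So $X_I\perp Y_J$ by \eqref{eq:dict}.
\end{proof}

\subsection{Phirotopes from tableaux}

\begin{prop}\label{prop:det}
If $T$ satisfies \TT{3}, then $T=T^\phr$ for some alternating $\phr$ whose support
is the set of bases of $M$. This $\phr$ is unique up to a factor in $S^1$.
\end{prop}

\begin{proof}
The system $T$ prescribes the ratio of the values of $\phr$ on adjacent bases, so
uniqueness follows from (M1).

For existence we let a spanning set $S$ grow from a basis to $E$. At each stage we
construct an alternating $\phr:S^d\to F$, nonzero exactly on the bases contained
in $S$, such that
\begin{equation}\label{eq:cramer}
\phr(e,A)=T_B(b,e)\,\phr(b,A)
\qquad\text{for all bases $B=(b,A)$ in $S$ and all $e\in S\setminus B$.}
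\end{equation}
As in \eqref{eq:dict}, the equations \eqref{eq:cramer} for a fixed pair $(B,e)$
say that $X_{(e,B)}=\phr(B)C_{B,e}$. Call a spanning $(d+1)$-tuple $I$ \emph{good}
if $X_I$ is a multiple of some column of $T$. By Lemma~\ref{lem:prop}, the tuple
$(e,B)$ is good if and only if \eqref{eq:cramer} holds for the pair $(B,e)$. So
\eqref{eq:cramer} says that all spanning $(d+1)$-tuples in $S$ are good.

When $S$ is a basis, let $\phr$ be the sign of a permutation of $S$. Now suppose
that $\phr$ is given on $S$, and let $z\in E\setminus S$.

\smallskip\noindent\emph{1. Extending $\phr$.}
Let $A$ be a $(d-1)$-tuple in $S$. If $A$ is dependent, put $\phr(z,A)=0$.
Otherwise, the rows with support $E\setminus\cl(A)$ are multiples of one another
by Lemma~\ref{lem:prop}, and they do not vanish identically on $S$. By
\eqref{eq:cramer}, exactly one multiple $R_A$ of these rows agrees with
$\phr(\,\cdot\,,A)$ on $S$. Put $\phr(z,A)=R_A(z)$. This is alternating in $A$.
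It therefore extends $\phr$ to an alternating function on $(S\cup z)^d$, which is
nonzero exactly on bases.

\smallskip\noindent\emph{2. Every spanning tuple $(z,K)$, with $K$ a $d$-tuple in
$S$, is good.}
If $K$ is a basis, then \eqref{eq:cramer} holds for the pair $(K,z)$ by
construction.

Otherwise $K$ spans a hyperplane $H$ that misses $z$. Choose $f\in S\setminus H$
and a row $R$ with support $E\setminus H$, and let $\lambda=R(z)/R(f)$. Each
$(d-1)$-tuple $A$ in $K$ is dependent or spans $H$, and in both cases
$\phr(z,A)=\lambda\,\phr(f,A)$. Since also $\phr(K)=0$, we obtain
\[
X_{(z,K)}=\lambda\,X_{(f,K)} .
\]
The tuple $(f,K)$ is spanning and lies in $S$, so it is good. Hence $(z,K)$ is
good.
\end{proof}

\section{From circuits to tableaux to dual pairs}\label{sec:circ}

\subsection{The underlying matroid}

\begin{lemma}\label{lem:matroid}
Let $\Co$ satisfy \textup{(C0)} and \textup{(C1)}. If $\Co$ satisfies
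\textup{(ME)} or \ME{3}, then it is a circuit signature of a matroid, and it
satisfies both axioms.
\end{lemma}

\begin{proof}
Let $X,Y$ be a modular pair and let $e\in\ul X\cap\ul Y$. Rescale so that
$X(e)=-Y(e)$. Either axiom then yields a support contained in
$(\ul X\cup\ul Y)\setminus e$; take $f$, respectively $e_0$, in
$\ul X\setminus\ul Y$.

Now let $P\ne Q$ be any two supports, and suppose that every support contained in
$P\cup Q$ contains a certain element $e$. Among the pairs of distinct supports in
$P\cup Q$, choose one whose union is minimal. Each nonempty union of supports
properly contained in this union is a single support, so the pair is modular.
Eliminating $e$ from it gives a contradiction. Thus the supports satisfy the
circuit axioms of a matroid.

It remains to compare the two axioms for a modular pair with $X(e)=-Y(e)\ne0$.
The vector $Z$ given by \ME{3} satisfies (ME) for every admissible $f$, by (N2).
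Conversely, assume (ME). By (M4), the set $(\ul X\cup\ul Y)\setminus e$ has
nullity $1$ and contains just one circuit. So the vectors $Z$ supplied by (ME) for
the various $f$ all have the same support, and this support contains the
symmetric difference of $\ul X$ and $\ul Y$. For any one of these $Z$, the sum
$X(g)+Y(g)-Z(g)$ is then null for all $g$.
\end{proof}

\subsection{Elimination as orthogonality}

Let $\Co$ be a circuit signature of $M$. From now on, rows and columns are those
of $T^\Co$.

\begin{prop}\label{prop:elim}
The following are equivalent.
\begin{enumerate}
\item $T^\Co$ satisfies \TT{k}.
\item $X\perp R_{B,b}$ for all $X\in\Co$ and all rows $R_{B,b}$ with
$|\ul X\setminus B|\le k-1$.
\item $\Co$ satisfies \ME{k}.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\iff$(2). The support of $C_{B',e}$ has at most $|B'\setminus B|+1$ elements
outside $B$, so (2) implies (1). Conversely, given $X$ and $B$, pick
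$e\in\ul X\setminus B$ and extend $\ul X\setminus e$ to a basis $B'$ by elements
of $B$. Then $X$ is a multiple of $C_{B',e}$, and
$|B'\setminus B|=|\ul X\setminus B|-1$.

\smallskip
(2)$\iff$(3). We begin with two observations. First, let $X_0\in\Co$, let $B$ be a
basis, and write $\ul{X_0}\setminus B=\{e_0,\dots,e_m\}$. Put
\begin{equation}\label{eq:family}
X_i=-X_0(e_i)\,C_{B,e_i}\quad(1\le i\le m),\qquad Z=X_0(e_0)\,C_{B,e_0},
\end{equation}
and consider the sum
\begin{equation}\label{eq:sum}
X_0(g)+X_1(g)+\dots+X_m(g)-Z(g).
\end{equation}
For $g\notin B$ it is $X_0(g)-X_0(g)$, up to zero terms. For $g\in B$ it is
$X_0\cdot R_{B,g}$. So (2) says that \eqref{eq:sum} is null for all $g$ whenever
$m\le k-2$.

Second, let $X_0,\dots,X_m\in\Co$ and $e_0,\dots,e_m$ satisfy
\eqref{eq:position}. Put $U=\bigcup_i\ul{X_i}$ and
$U_0=U\setminus\{e_0,\dots,e_m\}$. The circuit $\ul{X_i}$ shows that
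$e_i\in\cl(U_0)$ for $i\ge1$, and then $\ul{X_0}$ shows that $e_0\in\cl(U_0)$.
Thus $U_0$ spans $U$. By (M4), the family is modular if and only if $U_0$ is
independent.

Assume (2), and take a modular family as in \ME{k}. Extend $U_0$ to a basis $B$.
Since $U_0$ spans $U$, no $e_i$ lies in $B$. Hence
$\ul{X_0}\setminus B=\{e_0,\dots,e_m\}$, and $X_1,\dots,X_m$ are the vectors in
\eqref{eq:family}. The vector $Z$ of \eqref{eq:family} is then as required.

Assume (3), and take $X_0$ and $B$ with $m\le k-2$. If $m=0$, then $X_0=Z$ and
\eqref{eq:sum} is null. If $m\ge1$, the family given by \eqref{eq:family}
satisfies \eqref{eq:position} and has $U_0\subseteq B$, so it is modular. Let $Z'$
be supplied by \ME{k}. It vanishes at $e_1,\dots,e_m$. By (N2), it also vanishes
outside $U$, and $Z'(e_0)=X_0(e_0)$. So $Z'$ is supported in $B\cup e_0$ and
equals $Z$. Hence \eqref{eq:sum} is null for all $g$.
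\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Dual pairs}

\begin{prop}\label{prop:pairs}
A signature $\Do$ as in Theorem~\ref{thm:B} exists if and only if $T^\Co$
satisfies \TT{k}. In that case $\Do$ is the set of multiples of the rows.
\end{prop}

\begin{proof}
Suppose $\Do$ exists. Take $Y\in\Do$ with the same support as $R_{B,b}$ and with
$Y(b)=1$. Orthogonality to the columns $C_{B,e}$ forces $Y=R_{B,b}$, by (N2). So
$\Do$ is the set of multiples of the rows. The supports of $C_{B',e}$ and
$R_{B,b}$ meet inside $(B'\setminus B)\cup\{b,e\}$, and \TT{k} follows.

Conversely, assume \TT{k}. By Lemma~\ref{lem:prop}, the multiples of the rows
form a circuit signature $\Do$ of $M^*$. Let $X\in\Co$ and $Y\in\Do$ satisfy
$1\le|\ul X\cap\ul Y|\le k$, and pick $b\in\ul X\cap\ul Y$. Extend the independent
set $\ul X\setminus\ul Y$ to a basis $A$ of the hyperplane $E\setminus\ul Y$, and
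let $B=A\cup b$. Then $Y$ is a multiple of $R_{B,b}$, and
$|\ul X\setminus B|\le k-1$. So $X\perp Y$ by Proposition~\ref{prop:elim}(2).
\end{proof}

\section{A counterexample}

The difference between $k=3$ and $k=\infty$ was first exhibited for phases by
Wei{\ss}auer (see \cite{BB}). The following example perturbs one minor of the
Fourier matrix and needs no numerical verification.

\begin{example}\label{ex:fourier}
Let $\omega=e^{2\pi i/3}$. Let $u_0,u_1,u_2$ be the standard basis of
$\mathbb C^3$, and let $w_l=(1,\omega^l,\omega^{2l})$ for $l=0,1,2$. We take $E$
to be the set of these six vectors and write $[\,\cdot\,]$ for the determinant.
Put $\Delta=[w_0,w_1,w_2]$, and let $\delta$ be its phase. Since
$u_j=\frac13\sum_l\omega^{-jl}w_l$, replacing $w_l$ by $u_j$ in $[w_0,w_1,w_2]$
gives $\Delta\omega^{-jl}/3$.

Let $\phr$ be the phase of the determinant, except that its values on the
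orderings of $\{w_0,w_1,w_2\}$ are multiplied by some $\zeta\in S^1\setminus\{1\}$
close to $1$.

\smallskip\noindent\emph{The function $\phr$ is a $3$-phirotope.}
Its support is the set of bases of the vector configuration. A three-term
relation that avoids the altered values holds because the corresponding identity
of determinants does. Every other three-term relation comes from an identity
$t_1+t_2+t_3=0$ in $\mathbb C$ with
\begin{gather*}
t_1=\pm[w_p,w_l,w_{l'}][w_p,u_j,u_{j'}],\\
t_2=\pm[w_p,w_l,u_j][w_p,w_{l'},u_{j'}],\qquad
t_3=\pm[w_p,w_l,u_{j'}][w_p,w_{l'},u_j],
\end{gather*}
where $\{p,l,l'\}=\{0,1,2\}$ and $j\ne j'$. The ratio
$t_2/t_3=\pm\omega^{(j-j')(l-l')}$ is not real. So the positive combinations of
$t_2$ and $t_3$ form an open subset of $\mathbb C$. It contains $-t_1$, and hence
also $-\zeta t_1$ when $\zeta$ is close enough to $1$.

\smallskip\noindent\emph{The function $\phr$ is not a phirotope.}
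For $I=(u_0,w_0,w_1,w_2)$ and $J=(u_1,u_2)$ we have $Y_J=1$ on $I$, and
\[
X_I\cdot Y_J=\zeta\delta-\delta-\delta-\delta .
\]
This sum is not null, because $\zeta\neq1$.

\smallskip
By Theorem~\ref{thm:A} with $k=3$, the set $\Co_\phr$ satisfies (C0), (C1) and
(ME), and any phirotope with these phased circuits would be equivalent to $\phr$.
So there is no such phirotope, contrary to \cite[Theorem A]{AD}.
\end{example}

\section*{Appendix: Ordinary matroids}

We use the circuit and basis axioms and the following standard facts, for which
see \cite[Chapters 1 and 2]{Oxley}.
\begin{itemize}
\item[(M1)] Any two bases are joined by a sequence of bases in which consecutive
terms differ by one exchange. An independent set can be extended to a basis by
elements of any given spanning set.
\item[(M2)] Let $B$ be a basis, $b\in B$ and $e\notin B$. The set $B\cup e$
contains a unique circuit, and $E\setminus\cl(B\setminus b)$ is a cocircuit. The
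circuit contains $b$ if and only if the cocircuit contains $e$, if and only if
$(B\setminus b)\cup e$ is a basis. All circuits and cocircuits arise in this way.
The bases of the dual matroid $M^*$ are the complements of the bases of $M$, and
its circuits are the cocircuits of $M$.
\item[(M3)] A circuit and a cocircuit never meet in exactly one element.
\item[(M4)] The unions of circuits are the complements of the flats of $M^*$, and
the lattice of flats is graded by rank. Consequently the height of a union of
circuits $U$ equals its \emph{nullity} $|U|-\rank(U)$. A set of nullity $1$
contains exactly one circuit.
\end{itemize}

\end{document}
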